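\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[top=30mm,right=25mm,bottom=30mm,left=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{conj}{Conjecture}

\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sgn}{Sgn}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sz}{Sz}
\newcommand{\Q}{\mathbb{Q}}
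\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Determinants and inductive conditions]{Determinants and the inductive Feit and Galois-McKay conditions for some groups of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of three theorems of Tapp: the simple groups $\PSL_2(q)$ and $\Sz(q)$ satisfy the inductive Feit condition, and the groups $\PSL_2(q)$ satisfy the inductive Galois-McKay condition. Every central ordering that we need comes from one criterion, which in most cases is checked by observing that two integers are coprime.
\end{abstract}

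\maketitle

\section{Introduction}

The conductor of a character of a finite group is the least $n$ such that all its values lie in the $n$-th cyclotomic field. The following problem goes back to W.~Feit.

\begin{conj}[Feit]
The conductor of an irreducible character of a finite group $G$ is the order of some element of $G$.
\end{conj}

R.~Boltje, A.~Kleshchev, G.~Navarro and P.~H.~Tiep \cite{BKNT} reduced this conjecture to a statement about simple groups, the inductive Feit condition. Among other cases, they verified it for $\PSL_2(p^n)$ when $p=2$ or $n$ is odd. C.~Tapp \cite{T} settled the remaining values of $p^n$ and the Suzuki groups.

\begin{thmA}
Every simple group $\PSL_2(q)$ satisfies the inductive Feit condition.
\end{thmA}

\begin{thmB}
For every $n\geq1$, the group $\Sz(2^{2n+1})$ satisfies the inductive Feit condition.
\end{thmB}

The Galois-McKay conjecture has a similar reduction, due to G.~Navarro, B.~Sp\"ath and C.~Vallejo \cite{NSV}. The next theorem was announced there by Sp\"ath and proved in \cite{T}.

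\begin{thmC}
Every simple group $S=\PSL_2(q)$ satisfies the inductive Galois-McKay condition for all primes $\ell$ dividing $|S|$.
\end{thmC}

The purpose of this note is to give simpler proofs of all three theorems. The difficulty in each of them is a central ordering between a character $\chi$ of the covering group and a character $\mu$ of a subgroup $U$. We attach to $(\chi,\mu)$ a subgroup of $\mathbb{Z}^2$, its group of \emph{weights}, and show that the ordering holds if $(1,-1)$ is a weight. Determinants supply weights, and weights from unrelated sources can be added. For example, the multiplicity $m=[\chi_U,\mu]$ gives the weight $(m,-m)$, and if both characters are real then $(2,-2)$ is a weight. In the case of Theorem A left open in \cite{BKNT}, the characters are real and $m=3$, so this case comes down to $3-2=1$.

In this way we dispense with the unitary models of $\SL_2(q)$, the canonical extensions over odd-order quotients, the butterfly theorem, the rational extension of the Steinberg character, the Weil characters of $\Sp_{2n}(p)$, and the computer calculations used in \cite{T}. We also do not assume any case of Theorem A from \cite{BKNT}. We use the character tables of $\SL_2(q)$ and $\Sz(q)$, and the Atlas \cite{At} for the covers of $A_6$ and $\Sz(8)$. As in \cite{T}, the cases $\ell=2$ and $\ell\mid q$ of Theorem C are quoted from \cite{RS,R,J}.

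The closest earlier criteria are Theorems 2.6 and 3.2 of \cite{BKNT} and Theorem 2.6 of \cite{T}. The use of a determinant on a multiplicity space is known from \cite[Theorem 6.9]{N} and from Ladisch's magic representations \cite{L}. That Clifford theory with Galois action is governed by an element of an abelian group is the viewpoint of Turull \cite{Tu} (see also \cite{Fu}), and the weight of a real character is an analogue of the Brauer--Speiser theorem. Most of our pairs $(\chi,\mu)$ are those of \cite{BKNT}, \cite{T} and \cite[Section 15]{IMN}. For recent work on the Galois-McKay condition in types A and C of arbitrary rank, which we do not use, see \cite{PS,R2}.

\section{General results}

We write $K=\Q^{ab}$ and $\cG=\Gal(K/\Q)$. Given a prime $\ell$, the subgroup $\cH$ consists of the $\sigma\in\cG$ that raise all roots of unity of order prime to $\ell$ to one power $\ell^f$. The letter $f$ always has this meaning. If $\ell$ is odd and $b$ is an integer prime to $\ell$, then
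\begin{equation}\label{sqrt}
\sigma(\sqrt b)=\leg{b}{\ell}^{f}\sqrt b\qquad(\sigma\in\cH).
\end{equation}
We let $\cJ$ stand for either $\cG$ or $\cH$. All actions are on the left. Thus $c_g(x)=gxg^{-1}$, and a pair $(\gamma,\sigma)$ consisting of a group automorphism and a Galois automorphism sends a character $\theta$ to $\sigma\circ\theta\circ\gamma^{-1}$.

\subsection{Central orderings and inductive conditions}
Let $N\trianglelefteq G$ and $\theta\in\Irr(N)$. One calls $(G,N,\theta)_{\cJ}$ a \textbf{$\cJ$-triple} if each $G$-conjugate of $\theta$ is a $\cJ$-conjugate. A projective representation $\cP$ of $G_\theta$ is \textbf{associated} with $\theta$ if $\cP_N$ is a representation affording $\theta$ and the factor set is trivial whenever one argument lies in $N$. By \cite[Corollary 1.2]{NSV}, there is such a $\cP$ over $K$ whose factor set takes roots of unity as values. If $a=(g,\sigma)$ fixes $\theta$, then by \cite[Lemma 1.4]{NSV} the projective representation $\cP^a\colon y\mapsto\sigma(\cP(g^{-1}yg))$ is similar to $\kappa_a\cP$ for a unique scalar function $\kappa_a$ on $G_\theta/N$ with $\kappa_a(1)=1$.

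\begin{dfn}[\cite{NSV,BKNT}]\label{order}
For two $\cJ$-triples, $(G,N,\theta)_{\cJ}\succeq_c(H,M,\varphi)_{\cJ}$ means the following.
\begin{itemize}
\item[(i)] $G=NH$, $M=N\cap H$ and $\bC_G(N)\leq H$.
\item[(ii)] $\theta$ and $\varphi$ have the same stabilizer in $H\times\cJ$.
\item[(iii)] There are projective representations $\cP$ of $G_\theta$ and $\cP'$ of $H_\theta$ over $K$, associated with $\theta$ and $\varphi$, whose factor sets take roots of unity as values and agree on $H_\theta\times H_\theta$, and which assign the same scalar to each element of $\bC_G(N)$.
\item[(iv)] The corresponding functions $\kappa_a$ and $\kappa'_a$ agree on $H_\theta$ for all $a\in(H\times\cJ)_\theta$.
\end{itemize}
\end{dfn}

Let $U$ be a self-normalizing subgroup of a finite group $X$. We always write $\Gamma=\Aut(X)_U$ and $\bar U=\{c_u:u\in U\}$, so that $\Gamma/\bar U$ embeds in $\Out(X)$. For $\chi\in\Irr(X)$ and $\mu\in\Irr(U)$, write $\chi\succeq_{\cJ}\mu$ if $(\Gamma\times\cJ)_\chi=(\Gamma\times\cJ)_\mu$ and
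\[
(X\rtimes\Gamma_{\chi^{\cJ}},X,\chi)_{\cJ}\succeq_c(U\rtimes\Gamma_{\chi^{\cJ}},U,\mu)_{\cJ},
\]
where $\Gamma_{\chi^{\cJ}}$ is the stabilizer of the $\cJ$-orbit of $\chi$.

Suppose that $X$ is the universal cover of a non-abelian simple group $S$. The \textbf{inductive Feit condition} for $S$ \cite[Definition 3.1]{BKNT} asks, for each $\chi\in\Irr(X)$, for a proper self-normalizing intravariant subgroup $U$ and some $\mu\in\Irr(U)$ with $\chi\succeq_{\cG}\mu$. Here intravariant means that $\Aut(X)$ preserves the $X$-class of $U$. Sylow normalizers are self-normalizing and intravariant. The \textbf{inductive Galois-McKay condition} for $S$ and $\ell$ \cite[Definition 3.1]{NSV} holds if, for a Sylow $\ell$-normalizer $U$, there is a $\Gamma\times\cH$-equivariant bijection $\Omega\colon\Irr_{\ell'}(X)\to\Irr_{\ell'}(U)$ with $\chi\succeq_{\cH}\Omega(\chi)$ for all $\chi$. (The definition also allows larger subgroups, which we will not need.)

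\subsection{Weights}
Let $X$ be any finite group, and let $U,\chi,\mu$ be as above. Call $(\chi,\mu)$ \textbf{compatible} if $\chi$ and $\mu$ have the same stabilizer $A$ in $\Gamma\times\cJ$ and lie over the same character of $\bZ(X)$. Fix a compatible pair, afforded by modules $V$ and $W$ over $K$.

Let $E$ be the group, under composition, of all $(\gamma,\sigma;R,R')$ such that $(\gamma,\sigma)\in A$ and $R,R'$ are $\sigma$-semilinear bijections of $V,W$ with
\[
RxR^{-1}=\gamma(x)\quad(x\in X),\qquad R'uR'^{-1}=\gamma(u)\quad(u\in U).
\]
For every $(\gamma,\sigma)\in A$ such maps exist, and by Schur's lemma each is unique up to a scalar. The elements with $\sigma=1$ are written $(\gamma;R,R')$. They form a normal subgroup $E_0$.

\begin{dfn}
A pair $(i,j)\in\mathbb{Z}^2$ is a \textbf{weight} of $(\chi,\mu)$ if there is a homomorphism $\omega\colon E_0\to K^\times$ such that
\[
\omega(c_u;su,tu)=s^it^j\qquad\text{and}\qquad\omega(eye^{-1})=\sigma(\omega(y))
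\]
for all $u\in U$, $s,t\in K^\times$, $y\in E_0$ and $e=(\gamma,\sigma;R,R')\in E$. We say that $(\chi,\mu)$ is \textbf{$\cJ$-good} if it is compatible and $(1,-1)$ is a weight.
\end{dfn}

Since homomorphisms can be multiplied and inverted, the weights form a subgroup of $\mathbb{Z}^2$.

\begin{teo}\label{crit}
If $(\chi,\mu)$ is $\cJ$-good, then $\chi\succeq_{\cJ}\mu$.
\end{teo}

\begin{proof}
Put $G=X\rtimes\Gamma_{\chi^{\cJ}}$ and $H=U\rtimes\Gamma_{\chi^{\cJ}}$. Compatibility shows that both triples are $\cJ$-triples and gives (ii) of Definition \ref{order}. Condition (i) holds because $H=\bN_G(U)$.

Let $\omega$ have weight $(1,-1)$ and let $D=\ker\omega$. Then $D$ is normal in $E$ and contains all $(c_u;su,su)$. Every element of $E_0$ can be moved into $D$ by rescaling $R'$, in exactly one way. Take a projective representation $\cP$ of $G_\chi$ on $V$, associated with $\chi$ and extending the action of $X$, whose factor set takes roots of unity as values. Define $\cP'$ by
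\[
(c_y;\cP(y),\cP'(y))\in D\qquad(y\in H_\chi).
\]
By the uniqueness just noted, $\cP'$ has the same factor set as $\cP$ on $H_\chi$, it extends the action of $U$ on $W$, and it agrees with the scalars of $\cP$ on $\bC_G(X)$. This is (iii).

Let $a=(h,\sigma)\in(H\times\cJ)_\chi$ and choose $e=(c_h,\sigma;R,R')\in E$. The projective representation $y\mapsto R\cP(h^{-1}yh)R^{-1}$ is similar to $\cP^a$ and agrees with $\cP$ on $X$. By Schur's lemma it therefore equals $\kappa_a\cP$. The same applies to $\cP'$. Conjugating by $e$ the element of $D$ attached to $h^{-1}yh$, we get
\[
(c_y;\kappa_a(y)\cP(y),\kappa'_a(y)\cP'(y))\in D.
\]
Applying $\omega$ gives $\kappa_a(y)=\kappa'_a(y)$, which is (iv).
\end{proof}

Our main source of weights is the following observation.

\begin{lem}\label{det}
Suppose that $E$ acts on a $K$-space $M$ of dimension $m$, that each $(\gamma,\sigma;R,R')$ acts $\sigma$-semilinearly, and that each $(c_u;su,tu)$ acts as the scalar $s^it^j$. Then $(mi,mj)$ is a weight.
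\end{lem}

\begin{proof}
Let $\omega(y)$ be the determinant of $y$ on $M$.
\end{proof}

Let $k=|\Gamma_\chi:\bar U|$, and let $I=\{(c_u;su,su):u\in U,\ s\in K^\times\}$, a normal subgroup of $E$.

\begin{lem}\label{wts}
A compatible pair has the following weights.
\begin{itemize}
\item[(a)] $(m,-m)$, where $m=[\chi_U,\mu]$.
\item[(b)] $(2,0)$ if $\chi$ is real, and $(0,2)$ if $\mu$ is real.
\item[(c)] $(\chi(1),0)$ if $X$ is perfect, and $(0,j)$ if $\mu$ is linear of order dividing $j\geq1$.
\item[(d)] $([\chi,\pi],0)$ and $(0,[\mu,\pi'])$, where $\pi$ and $\pi'$ are the permutation characters of $X$ on $\Syl_r(X)$ and of $U$ on $\Syl_r(U)$, for any prime $r$.
\item[(e)] $(k,-k)$.
\item[(f)] $(1,-1)$, if there is $y=(\gamma;R,R')\in E_0$ such that $\Gamma_\chi=\langle\bar U,\gamma\rangle$, $y^k\in I$, and $yI$ is central in $E/I$.
\end{itemize}
\end{lem}

\begin{proof}
The group $E$ acts on $V$ through $R$, on $W$ through $R'$, and semilinearly on the two permutation modules through $(\gamma,\sigma)$. For (a)--(d), apply Lemma \ref{det} to
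\begin{gather*}
\Hom_U(W,V);\qquad (V\otimes V)^X,\ \ (W\otimes W)^U;\qquad {\textstyle\bigwedge^{\chi(1)}}V,\ \ W^{\otimes j};\\
(V\otimes K[\Syl_r(X)])^X,\ \ (W\otimes K[\Syl_r(U)])^U.
\end{gather*}

As the central characters agree, $s\mapsto(1;s,1)I$ embeds $K^\times$ in $E_0/I$. The image is central, the quotient is $\Gamma_\chi/\bar U$, and $E$ acts on the image through $\sigma$. Note that $(c_u;su,tu)I$ corresponds to $s/t$. For (e), take the transfer $E_0/I\to K^\times$, which is the $k$-th power map. In (f) we have $E_0/I=K^\times\times\langle yI\rangle$, and we take the first projection.
\end{proof}

We will also inflate good pairs. If $X$ is the universal cover of $S$ and $C$ is a characteristic central subgroup, then $\Aut(X)=\Aut(X/C)=\Aut(S)$. Inflation from $X/C$ to $X$ therefore changes neither $E$ nor the weights. Moreover, the preimage of a Sylow normalizer, or of a self-normalizing intravariant subgroup, is a subgroup of the same kind.

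\subsection{Some facts about \texorpdfstring{$\SL_2(q)$}{SL(2,q)}}\label{sl2}
We refer to \cite[Section 38]{D} and \cite{Bon}. Since $\PSL_2(4)\cong\PSL_2(5)$, we assume $q=p^n\geq5$. Let $X=\SL_2(q)$, which is the universal cover of $\PSL_2(q)$ unless $q=9$, and let $Z=\{\pm1\}$ be its center. The group $\Aut(X)$ is generated by conjugations from $\GL_2(q)$ and the entrywise $p$-th power map $\alpha$, and $\Out(X)\cong C_{|Z|}\times C_n$.

For $\eps=\pm1$ there is one class of cyclic subgroups $T=T_\eps$ of order $q-\eps$. Let $U=U_\eps=\bN_X(T)$. Then $|U:T|=2$, and the elements of $U\setminus T$ invert $T$, have square $-1$, and are all conjugate in $X$. Unless $(q,\eps)=(5,1)$, the subgroup $T$ is characteristic in $U$, so $U$ is self-normalizing and intravariant. If an odd prime $\ell$ divides $q-\eps$, then $U$ is a Sylow $\ell$-normalizer.

The irreducible characters of $U$ are $1_U$, the character $\Sgn$ with kernel $T$, the real characters $\lambda^U$ for $\lambda\in\Irr(T)$ with $\lambda^2\neq1$, and, when $q$ is odd, the two extensions $\mu^\pm$ of the character $\rho\in\Irr(T)$ of order $2$. Thus $\Q(\mu^\pm)=\Q(\sqrt{\rho(-1)})$.

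Apart from $1_X$ and the Steinberg character $\St$, the irreducible characters of $X$ fall into the following families, one of each kind for each $\eps$. Different families have different degrees.
\begin{itemize}
\item The real characters $\chi_\lambda=\chi_{\lambda^{-1}}$ of degree $q+\eps$, for $\lambda\in\Irr(T)$ with $\lambda^2\neq1$.
\item When $q$ is odd, two characters $\xi^\pm$ of degree $(q+\eps)/2$, with field of values $\Q(\sqrt{q^*})$, where $q^*=(-1)^{(q-1)/2}q$.
\end{itemize}
The character table gives
\begin{equation}\label{res}
(\chi_\lambda)_T=|Z|\,(\lambda_Z)^T+\eps(\lambda+\lambda^{-1}),\qquad(\xi^\pm)_T=(\rho_Z)^T+\eps\rho.
\end{equation}
Identify the upper unitriangular subgroup $P$ with $(\F_q,+)$, and put $\psi_b(x)=e^{2\pi i\Tr(bx)/p}$ for $b\in\F_q$. The nontrivial constituents of $(\xi^+)_P$ are the $\psi_b$ with $b$ a nonzero square, and those of $(\xi^-)_P$ are the $\psi_b$ with $b$ a non-square. Each has multiplicity one. Hence $\alpha$ fixes $\xi^+$ and $\xi^-$, while a matrix of non-square determinant interchanges them.

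\subsection{The group \texorpdfstring{$6.A_6$}{6.A6}}\label{a6}
We take the following from \cite{At}. The universal cover $X$ of $\PSL_2(9)\cong A_6$ has a central subgroup $C$ of order $3$ with $X/C=\SL_2(9)$. The preimage of $U_\eps$ is $C\times U_\eps$. In $\Out(X)=\{1,\alpha,\tau,\alpha\tau\}$, both the field automorphism $\alpha$ and the diagonal automorphism $\tau$ invert $C$. Nine irreducible characters lie over each nontrivial $\nu\in\Irr(C)$. Their values on elements of orders $2,4,8,5$ are as follows, the subscript being the degree.
\[
\begin{array}{c|cccccc}
\text{order}&\theta_3^\pm&\theta_6&\theta_9&\theta_{15}&\varphi_6^\pm&\varphi_{12}^\pm\\\hline
2&3&6&9&15&-6&-12\\
4&-1&2&1&-1&0&0\\
8&1&0&1&-1&\pm\sqrt2&0\\
5&(1\pm\sqrt5)/2&1&-1&0&1&(-1\pm\sqrt5)/2
\end{array}
\]
The automorphism $\tau$ fixes each class of $3'$-elements, and $\alpha$ cubes it. So $\alpha\tau$ interchanges the members of each of the pairs $\theta_3^\pm$, $\varphi_6^\pm$, $\varphi_{12}^\pm$, and these characters have trivial stabilizer in $\Out(X)$.

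\section{Inductive Feit condition}

By Theorem \ref{crit}, it suffices to place each $\chi\in\Irr(X)$ in a $\cG$-good pair whose subgroup is proper and intravariant. The main case will serve for Theorem C as well.

\begin{prop}\label{generic}
Let $X=\SL_2(q)$ and $U=U_\eps$, with $(q,\eps)\neq(5,1)$. The map $\chi_\lambda\mapsto\lambda^U$ is injective and $\Gamma\times\cG$-equivariant, and each pair $(\chi_\lambda,\lambda^U)$ is $\cJ$-good.
\end{prop}

\begin{proof}
The first assertion and compatibility follow from \eqref{res}. Both characters are real, so $(2,0)$ and $(0,2)$ are weights. If $q$ is odd, then $[(\chi_\lambda)_U,\lambda^U]=[(\chi_\lambda)_T,\lambda]=2+\eps$ is odd, and Lemma \ref{wts}(a) finishes the proof.

If $q$ is even, then $\chi_\lambda(1)$ is odd, so $(1,0)$ is a weight by Lemma \ref{wts}(c). The permutation character of the dihedral group $U$ on $\Syl_2(U)$ is induced from a subgroup of order $2$ and contains $\lambda^U$ once. So $(0,1)$ is a weight by Lemma \ref{wts}(d).
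\end{proof}

\begin{proof}[Proof of Theorem A]
First let $\chi\in\Irr(\SL_2(q))$, and let $B$ be the normalizer of $P$. The characters $1$ and $\St$ are rational and invariant, and their restrictions contain $1_B$ once. If $\chi=\xi^\pm$, the nontrivial constituents of $\chi_P$ form one $B$-orbit and have multiplicity one. Hence $\chi_B$ has a unique irreducible constituent $\mu$ that is nontrivial on $P$, and $[\chi_B,\mu]=1$. As $\mu$ distinguishes $\xi^+$ from $\xi^-$, the pair is compatible. All these pairs are good by Lemma \ref{wts}(a).

Proposition \ref{generic} covers every other character except the character $\chi$ of degree $6$ of $\SL_2(5)$. This character is rational and invariant, and it vanishes on the noncentral elements of the Sylow $2$-normalizer $\SL_2(3)$. The unique rational irreducible character of degree $2$ of that subgroup therefore occurs in $\chi$ once, and Lemma \ref{wts}(a) applies again.

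By inflation, only the characters in Section \ref{a6} remain. Pair $\theta_3^\pm$ and $\varphi_{12}^\pm$ with characters $\mu$ of degree $2$ of $C\times U_{-1}$, and $\varphi_6^\pm$ with characters $\mu$ of degree $2$ of $C\times U_1$, by the following rule. The central characters agree, and
\[
\mu=-\theta_3^\pm\ \text{ or }\ \mu=\varphi_{12}^\pm\ \text{ on elements of order }5,\qquad\mu=\varphi_6^\pm\ \text{ on elements of order }8.
\]
This rule is injective and $\Gamma\times\cG$-equivariant. Since $k=1$, the pairs are good by Lemma \ref{wts}(e).

Finally, pair $\theta_9$ and $\theta_{15}$ with $\nu\times1\in\Irr(C\times U_{-1})$. Pair $\theta_6$ with $\nu\times\delta\in\Irr(C\times U_1)$, where $\delta$ is the irreducible character of degree $2$ of $U_1/Z\cong D_8$. Each of these characters has the same stabilizer as $\nu$. The multiplicities are $(9-4+5)/10$, $(15-5)/10$ and $(12-4)/8$. All equal $1$, so the pairs are good.
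\end{proof}

\begin{proof}[Proof of Theorem B]
Let $S=\Sz(q)$, with $q=2^{2n+1}$ and $r=2^{n+1}$. The facts used about $S$ and its characters are in \cite{Suz}. In particular $|\Out(S)|=2n+1$.

Let $B$ be a Sylow $2$-normalizer. The trivial and Steinberg characters are rational and invariant, and their restrictions contain $1_B$ once. The two characters of degree $r(q-1)/2$ restrict to distinct irreducible characters of $B$. This gives four compatible pairs of multiplicity one, which are good.

The other characters form three families of different degrees, attached to the cyclic Hall subgroups $T$ of orders $q-1$ and $q\pm r+1$. Here $U=\bN_S(T)$ is a Sylow normalizer, and it is a Frobenius group with kernel $T$ and complement of order $2$ or $4$. The members $\chi$ of the family correspond bijectively to the nonlinear $\mu\in\Irr(U)$ by the rule $\chi=\pm\mu$ on $T\setminus\{1\}$, with a sign depending only on $T$. This rule is equivariant, so the pairs are compatible. Both characters are real and $k$ is odd, so the pairs are good by Lemma \ref{wts}(b),(e).

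The Schur multiplier of $S$ is trivial unless $q=8$. In that case the universal cover $X$ has center $Z\cong C_2\times C_2$, and $\Out(X)\cong C_3$ permutes the nontrivial characters of $Z$ regularly \cite[Sections 6.1 and 6.3]{GLS}. By inflation, we may assume that $\chi$ lies over such a character $\nu$. Since $\nu$ is rational, $(\Gamma\times\cG)_\chi=\bar U\times\cG_\chi$ for any self-normalizing $U$, and likewise for any $\mu\in\Irr(U)$ over $\nu$. Thus $k=1$, and $(\chi,\mu)$ is good as soon as $\Q(\chi)=\Q(\mu)$.

By \cite{At}, $\Q(\chi)$ is the cubic field of conductor $7$ (degree $40$), the cubic field of conductor $13$ (degree $56$), or $\Q$ (degrees $64$ and $104$). Accordingly, take a Sylow subgroup $L$ of order $7$, $13$ or $5$, and let $U=\bN_X(L)$. Then $U/(Z\times L)$ acts faithfully on $L$ and has order $2$, $4$ or $4$. For $1\neq\lambda\in\Irr(L)$, the character $\mu=(\nu\times\lambda)^U$ is irreducible and has the required field of values.
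\end{proof}

\section{Inductive Galois-McKay condition}

The group $\PSL_2(p^n)$ satisfies the inductive Galois-McKay condition for $\ell=2$ by \cite{RS}, and for $\ell=p$ by \cite{R,J}. We are left with the odd primes $\ell$ dividing $q-\eps$, where $\eps=\pm1$. By Theorem \ref{crit}, the next two results complete the proof of Theorem C.

\begin{teo}\label{gm}
Let $X=\SL_2(q)$ with $q\geq5$, let $\ell$ be an odd prime dividing $q-\eps$, and let $U=U_\eps$. Then
\[
1_X\mapsto1_U,\qquad\St\mapsto\Sgn,\qquad\chi_\lambda\mapsto\lambda^U,\qquad\xi^\pm\mapsto\mu^\pm\ \ (q\text{ odd})
\]
defines a $\Gamma\times\cH$-equivariant bijection $\Irr_{\ell'}(X)\to\Irr_{\ell'}(U)$, all of whose pairs are $\cH$-good.
\end{teo}

\begin{proof}
The degrees prime to $\ell$ are $1$, $q$, $q+\eps$ and $(q+\eps)/2$, so the map is a bijection. It preserves central characters by \eqref{res}. The trivial character needs no comment, and the $\chi_\lambda$ are covered by Proposition \ref{generic}.

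\smallskip
\noindent\underline{Claim 1:} \emph{The pair $(\St,\Sgn)$ is good.}

Both characters are rational and $\Gamma$-invariant, and $(1,0)$ is a weight by Lemma \ref{wts}(d) with $r=p$. The action on the subgroup of order $\ell$ of $T$ gives a homomorphism $\Gamma\to\F_\ell^\times$. Compose it with an embedding $\F_\ell^\times\to K^\times$ to get a linear character $\beta$ of $\Gamma$. Its values are fixed by $\cH$, and $\beta(c_u)=\Sgn(u)$ for $u\in U$. As $\dim W=1$, we may set $\omega(\gamma;R,R')=\beta(\gamma)R'$. This has weight $(0,1)$.

\smallskip
From now on $q$ is odd.

\smallskip
\noindent\underline{Claim 2:} \emph{The map $\xi^\pm\mapsto\mu^\pm$ is equivariant.}

We have $q^*\equiv(-1)^{(q-\eps)/2}=\rho(-1)\pmod\ell$. By \eqref{sqrt}, $\cH$ acts in the same way on both pairs.

The group $\Gamma$ is generated by $\bar U$, $c_g$ and $c_h$, where $g\in\GL_2(q)$ centralizes $T$ and has non-square determinant, and $h\in X\alpha\subseteq X\rtimes\langle\alpha\rangle$ normalizes $T$. We must show that $g$ interchanges $\mu^+$ and $\mu^-$, and that $h$ fixes them.

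For $u\in U\setminus T$ we have $ugu^{-1}=\det(g)g^{-1}$, so $gug^{-1}=tu$ with $t=g^2/\det g\in T$. Now $g^{q-\eps}$ equals $1$ if $\eps=1$ and $\det g$ if $\eps=-1$. In both cases $t^{(q-\eps)/2}=(\det g)^{-(q-1)/2}=-1$. Hence $\rho(t)=-1$, and $g$ interchanges $\mu^\pm$.

For $h$ it suffices to find a fixed element in $U\setminus T$. If $\eps=1$, take $T$ diagonal and $h=\alpha$, which fixes $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $\eps=-1$. Comparing eigenvalues shows that $h$ acts on $T$ as $t\mapsto t^{\pm p}$. Multiplying $h$ by an element of $U$, we make the sign positive. Then $h^n\in X$ acts as $t\mapsto t^q=t^{-1}$. So $h^n\in U\setminus T$, and this element is fixed by $h$.

\smallskip
\noindent\underline{Claim 3:} \emph{The pairs $(\chi,\mu)=(\xi^\pm,\mu^\pm)$ are good.}

By Claim 2 they are compatible, $\Gamma_\chi=\langle\bar U,c_h\rangle$ and $k=n$. Conjugating by $g$, we may assume $\chi=\xi^+$.

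Let $\eps=1$. Then $[\chi_U,\mu^++\mu^-]=[\chi_T,\rho]=2$ by \eqref{res}. Also $[\chi_U,\mu^+-\mu^-]=0$, because $\chi$ is constant on $U\setminus T$. So $[\chi_U,\mu]=1$, and the pair is good.

Let $\eps=-1$ and let $n$ be odd. Since $(n,-n)$ and $(0,4)$ are weights, it suffices to show that $(2,0)$ is one. If $q\equiv1\pmod4$, then $\chi$ is real. Otherwise $\rho_Z=1$, so $V^T$ is a line by \eqref{res}, and we apply Lemma \ref{det} to $V^T\otimes V^T$.

Finally, let $\eps=-1$ and let $n$ be even. Then $\chi$ is rational, $A=\Gamma_\chi\times\cH$ and $\rho(-1)=-1$. We use Lemma \ref{wts}(f), with the usual normalization of the field automorphism on a Whittaker vector. For a nonzero square $b$, let $V_b\leq V$ be the line on which $P$ acts by $\psi_b$. As $\alpha$ fixes $\psi_1$, there is a unique linear map $\alpha_V$ that satisfies $\alpha_Vx\alpha_V^{-1}=\alpha(x)$ for $x\in X$ and is the identity on $V_1$. By Schur's lemma $\alpha_V^n=1$. So $X\rtimes\langle\alpha\rangle$ acts on $V$, and we write $h_V$ for the action of $h$. Let $n_2$ be the $2$-part of $n$. Since $\mu(h^n)^2=\rho(-1)=-1$, there is a root of unity $z$ of order $4n_2$ with $z^n=\mu(h^n)$. Then
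\[
y=(c_h;h_V,z)\in E_0\qquad\text{satisfies}\qquad y^n\in I.
\]
The group $E_0/I$ is generated by its central subgroup $K^\times$ and $yI$. So it remains to show that $eye^{-1}\in yI$ for $e=(1,\sigma;R,R')\in E$. This follows from the two identities
\begin{equation}\label{signs}
R\alpha_VR^{-1}=\leg{\ell}{p}^f\alpha_V,\qquad\sigma(z)=\leg{\ell}{p}^fz.
\end{equation}

To prove the first, let $b=\ell^f\in\F_p^\times$. The map $R\alpha_VR^{-1}$ is a scalar multiple of $\alpha_V$, and it is the identity on $RV_1=V_b$. Choose $c\in\F_{p^2}\subseteq\F_q$ with $c^2=b$, and let $x=\diag(c^{-1},c)$. Then $V_b=xV_1$. Also $c^p=\leg bp c$, so $\alpha(x)=\leg bp x$. Since $-1\in X$ acts on $V$ as $-1$, the map $\alpha_V$ acts on $V_b$ as $\leg bp$. This gives the first identity.

For the second we argue as in the proof of \cite[Theorem 4.2]{T}. Since $p^n\equiv-1\pmod\ell$, the order of $p$ modulo $\ell$ has $2$-part $2n_2$. Hence $2n_2\mid\ell-1$, and $p$ is a square modulo $\ell$ exactly when $4n_2\mid\ell-1$. Thus $z^{\ell-1}=\leg p\ell$. As $\ell\equiv1\pmod4$, this equals $\leg\ell p$ by quadratic reciprocity, and \eqref{signs} follows.
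\end{proof}

For $q=9$, the only prime to consider is $\ell=5$.

\begin{teo}
Let $X=6.A_6$, $\ell=5$ and $U=C\times U_{-1}$. There is a $\Gamma\times\cH$-equivariant bijection $\Irr_{5'}(X)\to\Irr_{5'}(U)$ all of whose pairs are $\cH$-good.
\end{teo}

\begin{proof}
For characters trivial on $C$, inflate Theorem \ref{gm}. Over each $\nu\neq1$, pair $\theta_3^\pm$, $\varphi_{12}^\pm$ and $\theta_9$ as in the proof of Theorem A. These pairs are $\cH$-good for the reasons given there. The characters of $U$ not yet used are $\nu\times\mu^\pm$ and $\nu\times\Sgn$.

As $\nu$ varies, there are four characters $\varphi_6^\pm$ and four characters $\nu\times\mu^\pm$. By Section \ref{a6} and Claim 2, each set is a regular orbit of $\Gamma/\bar U$. On both sets $\sigma\in\cH$ acts as $\alpha^f$. Indeed, for odd $f$ each of them inverts $\nu$, changes the sign of $\varphi_6^\pm$ on elements of order $8$, and fixes $\mu^\pm$, while for even $f$ each acts trivially. Matching two base points over the same $\nu$ gives an equivariant bijection that preserves central characters. Its pairs are good because $k=1$.

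Finally, pair $\chi=\theta_6$ with $\mu=\nu\times\Sgn$. Both have the same stabilizer as $\nu$, and we may replace $X$ by $3.A_6$. Let $\Sigma=3.A_6.2^2$ and $Y=\bC_\Sigma(C)=3.M_{10}$, so that $|Y:X|=k=2$. By \cite{At}, one of the two extensions $\chi^*$ of $\chi$ to $Y$ takes the value $\sqrt{-2}$ on an element $x\in Y\setminus X$ of order $8$, and elements of $\Sigma\setminus Y$ send $x$ to $Y$-conjugates of $x^{-1}$.

Suppose that $(w,\sigma)\in\bN_\Sigma(U)\times\cH$ fixes $\nu$. Then $w\in Y$ exactly when $f$ is even, and $\sigma(\sqrt{-2})=(-1)^f\sqrt{-2}$ by \eqref{sqrt}. So $(w,\sigma)$ preserves the value at $x$, and hence fixes $\chi^*$. On the local side, $\bN_Y(U)=C\times F$ with $F$ a Frobenius group of order $20$. With $\beta$ as in Claim 1, the character $\mu^*=\nu\times\beta_F$ extends $\mu$ and is also fixed by $(w,\sigma)$.

Let $Y$ act on $V$ with character $\chi^*$, and put $y_v=(c_v;v,\mu^*(v))$ for $v\in\bN_Y(U)\setminus U$. These elements lie in one coset of $I$, and $y_v^2\in I$. By the invariance of $\chi^*$ and $\mu^*$, an element of $E$ over $(c_w,\sigma)$ conjugates $y_v$ to $y_{wvw^{-1}}$. So the coset is central in $E/I$, and Lemma \ref{wts}(f) applies.
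\end{proof}

\begin{thebibliography}{BKNT}

\bibitem[At]{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem[BKNT]{BKNT} R. Boltje, A. Kleshchev, G. Navarro and P. H. Tiep, \emph{A reduction theorem for the Feit conjecture}, arXiv:2507.19618.

\bibitem[Bon]{Bon} C. Bonnaf\'e, \emph{Representations of $\SL_2(\F_q)$}, Springer, London, 2011.

\bibitem[D]{D} L. Dornhoff, \emph{Group Representation Theory, Part A}, Marcel Dekker, New York, 1971.

\bibitem[Fu]{Fu} Q. Fu, \emph{An equivariant bijection of irreducible Brauer characters above the Dade--Glauberman--Nagao correspondence}, arXiv:2311.06471.

\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., Providence, 1998.

\bibitem[IMN]{IMN} I. M. Isaacs, G. Malle and G. Navarro, \emph{A reduction theorem for the McKay conjecture}, Invent. Math. \textbf{170} (2007), 33--101.

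\bibitem[J]{J} B. Johansson, \emph{On the inductive McKay--Navarro condition for finite groups of Lie type in their defining characteristic}, J. Algebra \textbf{610} (2022), 223--240.

\bibitem[L]{L} F. Ladisch, \emph{Character correspondences induced by magic representations}, J. Algebra \textbf{331} (2011), 460--481.

\bibitem[N]{N} G. Navarro, \emph{Character Theory and the McKay Conjecture}, Cambridge University Press, 2018.

\bibitem[NSV]{NSV} G. Navarro, B. Sp\"ath and C. Vallejo, \emph{A reduction theorem for the Galois--McKay conjecture}, Trans. Amer. Math. Soc. \textbf{373} (2020), 6157--6183.

\bibitem[PS]{PS} S. Petschick and B. Sp\"ath, \emph{Local aspects of the inductive McKay--Navarro condition for groups of Lie types A and C}, arXiv:2612.44612.

\bibitem[R]{R} L. Ruhstorfer, \emph{The Navarro refinement of the McKay conjecture for finite groups of Lie type in defining characteristic}, J. Algebra \textbf{582} (2021), 177--205.

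\bibitem[R2]{R2} L. Ruhstorfer, \emph{The inductive Galois-McKay conjecture for groups of Lie type C}, arXiv:2611.34497.

\bibitem[RS]{RS} L. Ruhstorfer and A. A. Schaeffer Fry, \emph{The McKay--Navarro conjecture for the prime 2}, Adv. Math. \textbf{477} (2025), 110369.

\bibitem[Suz]{Suz} M. Suzuki, \emph{On a class of doubly transitive groups}, Ann. of Math. \textbf{75} (1962), 105--145.

\bibitem[T]{T} C. Tapp, \emph{Inductive Feit and Galois-McKay conditions for some small-rank simple groups of Lie type}, arXiv:2507.21650.

\bibitem[Tu]{Tu} A. Turull, \emph{The Brauer--Clifford group}, J. Algebra \textbf{321} (2009), 3620--3642.

\end{thebibliography}

\end{document}
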